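\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathcal P}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\title{Convergence and ground-state selection for two-layer neural networks in Schr\"odinger eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dus and Ehrlacher described the training of a two-layer network on a Schr\"odinger eigenvalue problem as a constrained Wasserstein gradient flow. They proved that if the flow converges in Wasserstein distance, then its limit represents an eigenfunction. For the same flow and any bounded potential, we remove the convergence assumption for Baire-generic initial measures. The Rayleigh quotient then tends to an eigenvalue, and if it ever falls below the second eigenvalue, the network converges in $H^1$ to the ground state. This covers nonsmooth potentials, for which no Wasserstein limit can represent the ground state. The proof applies a minimax inequality to the distribution of the neurons whose initial output weight is zero.

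We also prove that the ground state is generically selected from any energy level when the initial measure is obtained by normalizing a nearly centered distribution. Likewise, a finite network with independent centered parameters, rescaled to unit norm, reaches any prescribed accuracy with probability tending to one as its width grows.
\end{abstract}

\section{Introduction}

We are interested in whether gradient training of a two-layer neural network finds the ground state of a Schr\"odinger operator $-\Delta+W$ on the unit cube with Neumann boundary conditions. The approximation and generalization errors for this problem were estimated by Lu and Lu~\cite{LL}. The training dynamics was studied by Dus and Ehrlacher~\cite{DE}. They represent the network by a probability measure $\mu_t$ on the parameter space and construct the Wasserstein gradient flow of the energy under the $L^2$ normalization constraint. Their main theorem is conditional: if the support of $\mu_0$ is rich enough and if $\mu_t$ converges in the distance $W_2$, then the limit represents an eigenfunction. They leave open both the convergence and the selection of the lowest eigenvalue.

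The conditional form of this theorem goes back to the work of Chizat and Bach~\cite{CB} on convex losses, and it persists in the recent extension by Petit, Poon and Peyr\'e~\cite{PPP}. For ReLU networks, Wojtowytsch~\cite{Woj} weakened the assumption to the convergence of the velocity potential. In the eigenvalue problem the assumption is a real restriction. The activation is smooth, so every measure with finite second moment represents a smooth function. Unless $W$ is smooth, the trajectories which do find the ground state must therefore diverge in $W_2$.

A second line of work concerns the lazy regime~\cite{JGH,COB}, where training is governed by a fixed kernel. Kol-Namer and Goldstein~\cite{KG} studied this kernel dynamics for bounded Hamiltonians and observed that excited states are linearly unstable. Power laws for the lazy training of neural quantum states are derived in~\cite{Scal}. For Sobolev gradient flows, Henning and Peterseim~\cite{HP} obtain the ground state from the preservation of positivity. In our setting the Hamiltonian is unbounded, the kernel is compact, and no positivity principle is available.

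We prove three results about the flow of~\cite{DE}. They hold for every $W\in L^\infty$, with no added noise or regularization.

The first and main one, Theorem~\ref{th:generic}, removes the convergence assumption for a dense $G_\delta$ set of initial measures. For these data the Rayleigh quotient tends to an eigenvalue. If it is ever smaller than the second eigenvalue $\lambda_2$, the network converges in $H^1$ to the ground state. More precisely, one may start from any network and add a generic population of neurons with zero output weight and arbitrarily small total mass. The idea is as follows. Energy dissipation bounds the \emph{average} over the neurons of the action $\int_0^\infty|\dot\theta|^2dt$. A minimax inequality provides a population for which \emph{every} characteristic starting with zero output weight obeys a uniform action bound. Such a bound is incompatible with a residual that stays away from zero.

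The second, Theorem~\ref{th:selection}, selects the ground state with no condition on the initial energy. It applies when a nearly centered distribution is brought to the constraint by rescaling its output layer, and in particular to randomly initialized finite networks. The main step is to show that the limiting kernel flow avoids all excited states outside a Gaussian-null set of initial functions.

The third, Theorem~\ref{th:all}, applies to all the initial measures allowed in~\cite{DE}. It replaces the convergence of the measure by that of the Lagrange multiplier and, in the weak sense, of the represented function.

We do not prove convergence for every initial measure, nor generic selection of the ground state outside the two situations above. Section~\ref{sec:prelim} describes the setting and Section~\ref{sec:main} states the results. Convergence is proved in Section~\ref{sec:conv} and selection in Section~\ref{sec:sel}. Section~\ref{sec:concl} discusses the remaining questions.

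\medskip
\noindent\underline{\textbf{Notation:}} Constants $c,C>0$ may change from line to line, and may depend on the dimension, the activation and $W$. A property is \emph{generic} in a complete metric space if it holds on a dense $G_\delta$ subset.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Problem setting}

Let $d\ge2$, $\Omega:=[0,1]^d$, $W\in L^\infty(\Omega;\R)$ and $V:=H^1(\Omega)\subset L^2(\Omega)\subset V^*$. We write $\|\cdot\|$ for the $L^2$ norm of a function, $\langle\cdot,\cdot\rangle$ for the duality pairing, and $\Sp:=\{v\in V:\|v\|=1\}$. Define $H:V\to V^*$ by
\[
\langle Hu,v\rangle:=\int_\Omega\nabla u\cdot\nabla v+Wuv\,dx .
\]
Its eigenvalues are $\lambda_1<\lambda_2\le\lambda_3\le\dots\to+\infty$. The ground state $u^\star\in\Sp$ is chosen positive in the open cube. We have
\begin{align}
\|v\|_V^2&\le\langle Hv,v\rangle+C\|v\|^2 &&(v\in V),\label{eq:garding}\\
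\min_\pm\|v\pm u^\star\|_V^2&\le C\big(\langle Hv,v\rangle-\lambda_1\big) &&(v\in\Sp).\label{eq:gap}
\end{align}
For~\eqref{eq:gap}, write $v=\alpha u^\star+z$ with $z\perp u^\star$. Then $1-|\alpha|\le\|z\|$, and $\langle Hv,v\rangle-\lambda_1=\langle(H-\lambda_1)z,z\rangle\ge c\|z\|_V^2$.

\subsection{Activation function}

We use the activation of~\cite{DE}. Fix $\tau\ge1$. Let $\zeta$ be the probability density proportional to $\exp(-\frac12\tan^2(\frac\pi2y))\mathbf 1_{|y|<1}$, and set
\[
\zeta_\tau:=\tau\zeta(\tau\,\cdot),\qquad \sigma_\tau:=\zeta_\tau*\max(\cdot,0),\qquad
\sigma_{H,\tau}(y):=\sigma_\tau(y+1)-\sigma_\tau(2y)+\sigma_\tau(y-1).
\]
The function $\sigma_{H,\tau}$ is smooth, even, not identically zero, and supported in $[-2,2]$. For $\omega=(w,b)\in S^{d-1}\times\R$, let $\varphi_\omega(x):=\sigma_{H,\tau}(w\cdot x+b)$. The map $\omega\mapsto\varphi_\omega\in V$ is smooth. It vanishes, with all its derivatives, outside the interior of
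\[
B:=S^{d-1}\times[-\sqrt d-2,\sqrt d+2].
\]
For $r\in V^*$, set $\widehat r(\omega):=\langle r,\varphi_\omega\rangle$, so that $\|\widehat r\|_{C^k}\le C(k)\|r\|_{V^*}$. Gradients in $\omega$ are Riemannian, and $\|f\|_{C^1}:=\max(\sup|f|,\sup|\nabla f|)$. The following two facts are classical.

\begin{lemma}[Density of the features]\label{lem:dense}
If $\widehat r\equiv0$, then $r=0$. Equivalently, the functions $\varphi_\omega$, $\omega\in B$, span a dense subspace of $V$.
\end{lemma}

\begin{proof}
For $\xi\in\R$ and $w\in S^{d-1}$,
\[
0=\int_\R e^{-i\xi b}\,\widehat r(w,b)\,db=\Big(\int_\R e^{-i\xi y}\sigma_{H,\tau}(y)\,dy\Big)\langle r,e^{i\xi w\cdot x}\rangle .
\]
The first factor is a nonzero entire function of $\xi$, so its zeros are isolated. By continuity the second factor vanishes identically. Thus $r$ annihilates the Neumann cosine basis of $V$.
\end{proof}

\begin{lemma}[Approximate eigenfunctions]\label{lem:PS}
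Let $(v_n)\subset\Sp$ be bounded in $V$ and let $\lambda\in\R$. Assume that $\langle(H-\lambda)v_n,\varphi_\omega\rangle\to0$ for every $\omega$. Then $\lambda$ is an eigenvalue, and a subsequence converges weakly in $V$ to an associated eigenfunction $v\in\Sp$. If also $\langle Hv_n,v_n\rangle\to\lambda$, this subsequence converges strongly in $V$.
\end{lemma}

\begin{proof}
A subsequence converges weakly in $V$ and strongly in $L^2$ to some $v\in\Sp$. Lemma~\ref{lem:dense} gives $Hv=\lambda v$. Under the last assumption $\langle H(v_n-v),v_n-v\rangle\to0$, and we conclude by~\eqref{eq:garding}.
\end{proof}

\subsection{Infinite width networks and the constrained gradient curve}

The parameter space is the Riemannian product $\Theta:=\R\times S^{d-1}\times\R$, with points $\theta=(a,\omega)$. A measure $\mu\in\Prob_2(\Theta)$ represents the function $P\mu:=\int a\varphi_\omega\,d\mu\in V$. The constraint set is $X_\tau:=\{\mu\in\Prob_2(\Theta):\|P\mu\|=1\}$. The tangent kernel $\K^\mu:V^*\to V$ is defined by
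\[
\langle r',\K^\mu r\rangle:=\int_\Theta\big(\widehat r\,\widehat{r'}+a^2\,\nabla\widehat r\cdot\nabla\widehat{r'}\big)\,d\mu .
\]
For $\mu\in X_\tau$ and $u=P\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:nondeg}
1=\Big(\int a\,\widehat u\,d\mu\Big)^2\le\langle u,\K^\mu u\rangle\int a^2d\mu .
\end{equation}
We can therefore define the Lagrange multiplier and the reduced potential by
\[
\Lambda_\mu:=\frac{\langle u,\K^\mu Hu\rangle}{\langle u,\K^\mu u\rangle},\qquad
\psi_\mu(\omega):=\langle(H-\Lambda_\mu)u,\varphi_\omega\rangle .
\]
In~\cite{DE}, $\Lambda_\mu$ and $a\psi_\mu$ are denoted by $\sigma_\mu$ and $V^C_{\tau,\mu}$. The constrained gradient curve solves
\begin{equation}\label{eq:pde}
\partial_t\mu_t=\operatorname{div}\big(\mu_t\nabla_\Theta(a\psi_{\mu_t})\big).
\end{equation}
We write $u_t:=P\mu_t$, $\Lambda_t:=\Lambda_{\mu_t}$ and $\psi_t:=\psi_{\mu_t}$. The characteristics of~\eqref{eq:pde} are the solutions of
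\begin{equation}\label{eq:ode}
\dot a=-\psi_t(\omega),\qquad\dot\omega=-a\nabla\psi_t(\omega),
\end{equation}
and $\chi_t:\Theta\to\Theta$ denotes their flow from time $0$. The support condition of~\cite{DE} is the following.

\begin{hypothesis}\label{hyp:support}
The measure $\mu_0\in X_\tau$ has a compact support which contains $\{0\}\times B$.
\end{hypothesis}

The next statement collects Theorems 3--5 of~\cite{DE}, their Lemma 7, and their Lemma 9 together with its proof.

\begin{theorem}[\cite{DE}]\label{th:DE}\leavevmode
\begin{itemize}
\item[(a)] For every compactly supported $\mu_0\in X_\tau$, equation~\eqref{eq:pde} has a unique locally absolutely continuous solution $(\mu_t)_{t\ge0}\subset X_\tau$ whose support is bounded on bounded time intervals. It satisfies $\mu_t=(\chi_t)_\#\mu_0$.
\item[(b)] If two solutions are supported in $\{|a|\le R,\ |b|\le R\}$ during $[0,T]$, then $W_2(\mu_t,\mu_t')\le e^{C(R)t}W_2(\mu_0,\mu_0')$ on $[0,T]$.
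\item[(c)] The set $X_\tau$ is closed for $W_2$, and $\mu\mapsto(P\mu,\Lambda_\mu)$ is continuous from $X_\tau$ to $V\times\R$.
\item[(d)] Under Hypothesis~\ref{hyp:support}, if $\mu_t\to\mu^\star$ in $W_2$ as $t\to+\infty$, then $P\mu^\star$ is an eigenfunction of $H$.
\end{itemize}
\end{theorem}

We use (a)--(c) and improve (d). The Rayleigh quotient
\[
e(t):=\langle Hu_t,u_t\rangle
\]
is twice the energy. It is nonincreasing (Lemma~\ref{lem:apriori} below), and we denote its limit by $e_\infty$.

\subsection{Initial measures}

Let $Q:=[-1,1]\times B$. Unless otherwise stated, the sets of probability measures $\Prob(Q)$ and $\Prob(B)$ carry the weak topology. It is compact and metrized by $W_2$. Let
\[
\Prob^\circ:=\{\rho\in\Prob(Q):P\rho\ne0\}.
\]
This set is open. Since $P$ is linear and not zero, it is dense, even in total variation.

For $\rho\in\Prob^\circ$, let $N(\rho)\in X_\tau$ be the image of $\rho$ under the rescaling $(a,\omega)\mapsto(a/\|P\rho\|,\omega)$ of the output layer. The \emph{curve generated by} $\rho$ is the solution of~\eqref{eq:pde} with $\mu_0=N(\rho)$. When needed, we write $u^\rho_t$, $e^\rho(t)$, and so on.

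Every measure of $X_\tau$ with compact support in $\R\times B$ has the form $N(\rho)$. Neurons outside $\R\times B$, like those on its boundary, neither move nor contribute to $u_t$. Hence this parametrization entails no loss of generality.

\section{Main theoretical results}\label{sec:main}

\subsection{Convergence for generic initial measures}

\begin{definition}
We denote by $\G$ the set of $\rho\in\Prob^\circ$ whose curve has the following property: $e_\infty$ is an eigenvalue of $H$, and $u_{t_n}$ converges in $H^1(\Omega)$ to an associated eigenfunction along some sequence $t_n\to+\infty$.
\end{definition}

\begin{theorem}[Generic convergence]\label{th:generic}
Let $W\in L^\infty(\Omega)$.
\begin{itemize}
\item[(i)] For every $\rho\in\Prob^\circ$ and every $m\in(0,1)$, the set
\[
\{\nu\in\Prob(B):(1-m)\rho+m\,\delta_0\otimes\nu\in\G\}
\]
is a dense $G_\delta$ subset of $\Prob(B)$.
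\item[(ii)] The set $\G$ is a dense $G_\delta$ subset of $\Prob(Q)$, both for $W_2$ and for the total variation distance. Moreover, a generic probability density on $Q$, for the $L^1$ distance, belongs to $\G$.
\item[(iii)] If $\rho\in\G$ and $e(t)<\lambda_2$ for some $t\ge0$, then $e_\infty=\lambda_1$, and $u_t$ converges in $H^1(\Omega)$ to $u^\star$ or to $-u^\star$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

In (i), the initial function $u_0=P\rho/\|P\rho\|$ depends on neither $m$ nor $\nu$. A generic $\nu$ has full support, so the corresponding initial measure also satisfies Hypothesis~\ref{hyp:support}. By Lemma~\ref{lem:dense}, the condition $e(0)<\lambda_2$ defines a nonempty open subset of $\Prob(Q)$.

The next proposition shows that the threshold in (iii) is sharp for the families in (i). It also shows that Theorem~\ref{th:generic} cannot be obtained by verifying the assumption of Theorem~\ref{th:DE}(d).

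\begin{proposition}\label{prop:sharp}\leavevmode
\begin{itemize}
\item[(i)] For $W=0$, there is $\rho\in\Prob^\circ$ such that, for all $m\in(0,1)$ and $\nu\in\Prob(B)$, the curve generated by $(1-m)\rho+m\,\delta_0\otimes\nu$ is constant, with $e(t)\equiv\lambda_2$.
\item[(ii)] Assume that $W$ is not almost everywhere equal to a function of $C^\infty((0,1)^d)$. If $u_t\to\pm u^\star$ in $L^2$, then $\int|a|\,d\mu_t\to+\infty$. In particular, $\mu_t$ has no cluster point in $W_2$ as $t\to+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\gamma:=\int\sigma_{H,\tau}(y)\cos(\pi y)\,dy$. Two integrations by parts give
\[
\pi^2\gamma=2\int\zeta_\tau(y)\big(\cos(\pi y)+\cos(\pi y/2)\big)\,dy .
\]
This is positive, because $\zeta_\tau$ is even, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Let $\rho$ be the law of $(\cos(\pi b),w,b)$, where $w=(1,0,\dots,0)$ and $b$ is uniform on $[-\sqrt d-2,\sqrt d+2]$. Then $P\rho=\gamma\cos(\pi x_1)/(2\sqrt d+4)$. Hence $Hu_0=\pi^2u_0=\lambda_2u_0$ and $\psi_0\equiv0$.

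(ii) We have $\|u_t\|_{C^k(\Omega)}\le C(k)\int|a|\,d\mu_t$ for every $k$. If the integral stayed bounded along a sequence $t_n\to+\infty$, then $u^\star$ would be smooth. So would be $W=\lambda_1+\Delta u^\star/u^\star$ in the open cube.
\end{proof}

\subsection{Selection of the ground state from any energy level}

\begin{hypothesis}\label{hyp:centered}
The measure $\rho_0\in\Prob(Q)$ satisfies $\Supp(\rho_0)=Q$ and $P\rho_0=0$.
\end{hypothesis}

This holds for any fully supported law that is invariant under $a\mapsto-a$, such as the uniform law.

\begin{theorem}[Ground-state selection]\label{th:selection}
Let $W\in L^\infty(\Omega)$ and assume Hypothesis~\ref{hyp:centered}.
\begin{itemize}
\item[(i)] For generic $\rho\in\Prob(Q)$, there is $\beta_0>0$ with the following property. For all $\beta$ in a dense $G_\delta$ subset of $(0,\beta_0)$ containing the rationals of this interval, the curve generated by $(1-\beta)\rho_0+\beta\rho$ satisfies $u_t\to\pm u^\star$ in $H^1(\Omega)$ as $t\to+\infty$.
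\item[(ii)] Let $\theta_1,\theta_2,\dots$ be independent with law $\rho_0$, and let $\rho_n:=\frac1n\sum_{i=1}^n\delta_{\theta_i}$. For all $t_0>0$ and $\varepsilon>0$,
\[
\lim_{n\to\infty}\mathbb P\Big(\rho_n\in\Prob^\circ\ \text{ and }\ \sup_{t\ge t_0}\min_\pm\|u_t^{\rho_n}\pm u^\star\|_{H^1(\Omega)}\le\varepsilon\Big)=1 .
\]
\end{itemize}
\end{theorem}

In (i), the initial function is $P\rho/\|P\rho\|$ for every $\beta$. These functions are dense in $\Sp$ by Lemma~\ref{lem:dense}, so their energies are arbitrarily large. In (ii), the curve is the constrained gradient flow of a network of width $n$. In both cases the normalization makes the output weights large, of order $1/\beta$ and $\sqrt n$ respectively.

\subsection{Arbitrary initial measures}

\begin{theorem}\label{th:all}
Assume Hypothesis~\ref{hyp:support}. Suppose that, as $t\to+\infty$, $u_t$ converges weakly in $L^2(\Omega)$ and $\Lambda_t$ converges in $\R$. Then $\Lambda_t\to e_\infty$, and $u_t$ converges in $H^1(\Omega)$ to an eigenfunction with eigenvalue $e_\infty$.
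\end{theorem}

By Theorem~\ref{th:DE}(c), this contains Theorem~\ref{th:DE}(d). Unlike the latter, it allows the parameters to escape to infinity.

\section{Proof of convergence}\label{sec:conv}

This section contains the proofs of Theorems~\ref{th:generic} and~\ref{th:all}.

\subsection{A priori estimates}

Given a solution of~\eqref{eq:pde}, set
\[
D(t):=\int\big(\psi_t^2+a^2|\nabla\psi_t|^2\big)\,d\mu_t,\qquad A(t):=\int a^2d\mu_t,\qquad J:=\frac{e(0)-\lambda_1}2 .
\]
The \emph{action} of the characteristic issued from $\theta$ is
\[
\A_T(\theta):=\int_0^T|\partial_t\chi_t(\theta)|^2\,dt .
\]
It is defined for every $\theta\in\Theta$, whether or not $\theta$ lies in $\Supp(\mu_0)$.

\begin{lemma}[Dissipation]\label{lem:apriori}
We have $\dot u_t=-\K^{\mu_t}(H-\Lambda_t)u_t$ and $\dot e=-2D$. In particular, $\|u_t\|_V^2\le e(0)+C$. Moreover,
\begin{gather}
\int\A_T\,d\mu_0=\int_0^TD(t)\,dt\le J,\label{eq:action}\\
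W_2(\mu_t,\mu_0)^2\le Jt,\qquad A(t)\le2A(0)+2Jt,\label{eq:moment}\\
\|\dot u_t\|_V^2+|\Lambda_t-e(t)|^2\le C\,(1+A(t))\,D(t).\label{eq:speed}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating along~\eqref{eq:ode} gives, for $r\in V^*$,
\begin{equation}\label{eq:udot}
\langle r,\dot u_t\rangle=-\int\big(\widehat r\,\psi_t+a^2\nabla\widehat r\cdot\nabla\psi_t\big)\,d\mu_t .
\end{equation}
This is the formula for $\dot u_t$. Since $\langle u_t,\dot u_t\rangle=0$, the choice $r=(H-\Lambda_t)u_t$ yields $\dot e=-2D$. The bound on $u_t$ follows from~\eqref{eq:garding}, and~\eqref{eq:action} follows from $e\ge\lambda_1$ and Fubini's theorem. The inequality $\operatorname{dist}(\chi_t(\theta),\theta)^2\le t\A_t(\theta)$ gives~\eqref{eq:moment}. Finally, \eqref{eq:speed} is the Cauchy--Schwarz inequality, applied to~\eqref{eq:udot} and to the identity $e(t)-\Lambda_t=\int a\psi_t\,d\mu_t$.
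\end{proof}

\begin{lemma}[Continuous dependence]\label{lem:cont}
For every $T>0$, the maps $\rho\mapsto u^\rho\in C([0,T];V)$ and $(\rho,\omega)\mapsto\A^\rho_T(0,\omega)$ are continuous on $\Prob^\circ$ and on $\Prob^\circ\times B$ respectively.
\end{lemma}

\begin{proof}
Let $\rho_n\to\rho$ in $\Prob^\circ$. The measures $N(\rho_n)$ are supported in a fixed compact set and converge to $N(\rho)$. Hence $e(0)$ and $A(0)$ are bounded in $n$. By~\eqref{eq:nondeg},
\[
|\Lambda_t|\le\frac{\langle Hu_t,\K^{\mu_t}Hu_t\rangle^{1/2}}{\langle u_t,\K^{\mu_t}u_t\rangle^{1/2}}\le C\|u_t\|_V\,(1+A(t)).
\]
By Lemma~\ref{lem:apriori}, $\sup|\psi_t|$ is therefore bounded on $[0,T]$, uniformly in $n$. The set $\R\times B$ is invariant, since its boundary consists of equilibria of~\eqref{eq:ode}. Thus, during $[0,T]$, all the curves remain in the compact set $X_\tau\cap\Prob([-R,R]\times B)$ for some $R$.

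By Theorem~\ref{th:DE}(b) and (c), $(u_t^{\rho_n},\Lambda_t^{\rho_n})\to(u^\rho_t,\Lambda^\rho_t)$ in $V\times\R$, uniformly on $[0,T]$. Consequently $\psi_t^{\rho_n}\to\psi_t^\rho$ in $C^2$, uniformly on $[0,T]$. If $\omega_n\to\omega$, continuous dependence for~\eqref{eq:ode} shows that the characteristics issued from $(0,\omega_n)$ converge in $C^1([0,T])$. Their actions therefore converge.
\end{proof}

The following topological fact comes from~\cite{CB} and~\cite[Lemmas 12 and 13]{DE}. It requires no assumption on the support of $\mu_0$ beyond compactness.

\begin{lemma}[The transported slice]\label{lem:onto}
For all $t\ge0$ and $\omega_1\in B$, some characteristic issued from $\{0\}\times B$ satisfies $\omega(t)=\omega_1$.
\end{lemma}

\begin{proof}
For $s\in[0,t]$, consider the map that sends $\omega$ to the $\omega$-component of $\chi_s(0,\omega)$. These are self-maps of the compact connected oriented manifold $B$. They fix $\partial B$ pointwise and form a homotopy starting at the identity. Hence they have degree one and are onto.
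\end{proof}

\subsection{Bounded action forces a small residual}

For $v\in\Sp$, define the residual
\[
\mathcal R(v):=\max_{\omega\in B}\big|\big\langle Hv-\langle Hv,v\rangle v,\ \varphi_\omega\big\rangle\big| .
\]
This function is continuous on $\Sp$ and vanishes at eigenfunctions. Together with Lemma~\ref{lem:PS}, this gives
\begin{equation}\label{eq:G}
\G=\Big\{\rho\in\Prob^\circ:\liminf_{t\to+\infty}\mathcal R(u_t^\rho)=0\Big\}.
\end{equation}

We first show that a potential which is almost constant in time traps a characteristic, either in the future or in the past. No bound on the output weight is needed. The potential is only required to be almost constant in a time-averaged sense, which is what~\eqref{eq:speed} provides.

\begin{lemma}[Two-sided trapping]\label{lem:trap}
Let $I=[t_0-\ell,t_0+\ell]\subset[0,+\infty)$ and let $f$ satisfy $\|f\|_{C^1}\le M$. Let $(a,\omega)$ solve~\eqref{eq:ode} on $I$. Assume that
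\[
\int_I\|\psi_t-f\|_{C^1}^2\,dt\le\delta^2,\qquad\int_I\big(\dot a^2+|\dot\omega|^2\big)\,dt\le\kappa,\qquad\eta:=|f(\omega(t_0))|>0 .
\]
If $\delta\sqrt\kappa\,(1+2M/\eta)<\eta/2$, then $\eta\sqrt\ell\le2(\sqrt\kappa+\delta)$.
\end{lemma}

\begin{proof}
We only use the system~\eqref{eq:ode}, and we translate time so that $t_0=0$. The system and the assumptions are invariant under each of the substitutions
\[
(a,\psi,f)\mapsto(-a,-\psi,-f),\qquad\big(a(t),\omega(t),\psi_t\big)\mapsto\big(-a(-t),\omega(-t),\psi_{-t}\big).
\]
By the first one we may assume $f(\omega(0))=-\eta$. By the second one we may also assume $a(0)\ge0$.

Let $t^*\in(0,\ell]$ be maximal such that $f(\omega(t))\le-\eta/2$ on $[0,t^*]$. On this interval $\dot a\ge\eta/2-\|\psi_t-f\|_{C^1}$, hence
\[
a(t)\ge\frac{\eta t}2-\delta\sqrt t .
\]
So $a(t)\ge0$ whenever $t_1:=4\delta^2/\eta^2\le t\le t^*$. For such times $\nabla\psi_t\cdot\dot\omega=-a|\nabla\psi_t|^2\le0$, and therefore
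\[
\frac d{dt}f(\omega(t))\le\|\psi_t-f\|_{C^1}\,|\dot\omega| .
\]
For $t\le t_1$ we simply bound this derivative by $M|\dot\omega|$. The Cauchy--Schwarz inequality gives
\[
f(\omega(t^*))\le-\eta+M\sqrt{t_1\kappa}+\delta\sqrt\kappa=-\eta+\delta\sqrt\kappa\Big(1+\frac{2M}\eta\Big)<-\frac\eta2 .
\]
By maximality, $t^*=\ell$. It follows that
\[
\frac\eta2\sqrt\ell\le\|f(\omega(\cdot))\|_{L^2(0,\ell)}\le\|\dot a\|_{L^2(0,\ell)}+\delta\le\sqrt\kappa+\delta.\qedhere
\]
\end{proof}

\begin{proposition}[A convergence criterion]\label{prop:criterion}
Let $\rho\in\Prob^\circ$. If there is $\kappa<+\infty$ such that $\A_T^\rho(0,\omega)\le\kappa$ for all $T>0$ and all $\omega\in B$, then $\rho\in\G$.
\end{proposition}

\begin{proof}
Suppose that $\eta_0:=\liminf_{t\to+\infty}\mathcal R(u_t)>0$. Fix $\ell>4\kappa/\eta_0^2$, and set $t_j:=(2j+1)\ell$ and $I_j:=[t_j-\ell,t_j+\ell]$. In this proof, constants may depend on $\rho$ and $\ell$.

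The series $\sum_j\int_{I_j}D$ converges and the harmonic series does not. Hence $(j+1)\int_{I_j}D\to0$ along a subsequence, to which we restrict ourselves. By~\eqref{eq:moment}, $1+A\le C(j+1)$ on $I_j$. So~\eqref{eq:speed} gives
\begin{equation}\label{eq:quiet}
\int_{I_j}\big(\|\dot u_t\|_V^2+|\Lambda_t-e(t)|^2\big)\,dt\longrightarrow0 .
\end{equation}
Set $f_j(\omega):=\langle(H-e(t_j))u_{t_j},\varphi_\omega\rangle$. These functions are bounded in $C^1$, and $\max|f_j|=\mathcal R(u_{t_j})$. For $t\in I_j$,
\[
\|\psi_t-f_j\|_{C^1}\le C\big(\|u_t-u_{t_j}\|_V+|\Lambda_t-e(t)|+|e(t)-e(t_j)|\big).
\]
Since $\ell$ is fixed and $e$ converges, \eqref{eq:quiet} implies $\delta_j^2:=\int_{I_j}\|\psi_t-f_j\|_{C^1}^2\,dt\to0$.

By Lemma~\ref{lem:onto}, some characteristic issued from $\{0\}\times B$ has its $\omega$-component at a maximum point of $|f_j|$ at time $t_j$. Its action on $I_j$ is at most $\kappa$. For large $j$ we have $\mathcal R(u_{t_j})\ge\eta_0/2$, so Lemma~\ref{lem:trap} applies and gives
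\[
\mathcal R(u_{t_j})\sqrt\ell\le2(\sqrt\kappa+\delta_j).
\]
In the limit, $\eta_0\sqrt\ell\le2\sqrt\kappa$, which contradicts the choice of $\ell$. We conclude by~\eqref{eq:G}.
\end{proof}

\subsection{A minimax choice of the initial measure}

Estimate~\eqref{eq:action} controls the mean of the action, whereas Proposition~\ref{prop:criterion} requires its supremum. We would like to place some initial mass on the characteristics of largest action. Doing so modifies the flow, so this is a fixed-point problem. We solve it with the following result.

\begin{theorem}[Ky Fan~\cite{Fan}]\label{th:fan}
Let $\mathcal C$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $F:\mathcal C\times\mathcal C\to\R$ be lower semicontinuous in its first variable and quasi-concave in its second. Then there is $x\in\mathcal C$ such that $\sup_yF(x,y)\le\sup_yF(y,y)$.
\end{theorem}

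\begin{proposition}[Uniform action bound]\label{prop:minimax}
Let $\rho\in\Prob^\circ$ and $m\in(0,1)$. For $\nu\in\Prob(B)$, set $\rho^\nu:=(1-m)\rho+m\,\delta_0\otimes\nu$. There exists $\nu\in\Prob(B)$ such that
\[
\A_T^{\rho^\nu}(0,\omega)\le\frac{e^\rho(0)-\lambda_1}{2m}\qquad\text{for all }T>0\text{ and }\omega\in B .
\]
In particular, $\rho^\nu\in\G$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $\kappa$. Since $P\rho^\nu=(1-m)P\rho$, we have $\rho^\nu\in\Prob^\circ$ and $e^{\rho^\nu}(0)=e^\rho(0)$. Fix $T>0$ and define, on $\Prob(B)\times\Prob(B)$,
\[
F(\nu,\nu'):=\int_B\A_T^{\rho^\nu}(0,\omega)\,d\nu'(\omega).
\]
This function is affine in $\nu'$, and it is continuous in $\nu$ by Lemma~\ref{lem:cont}. The rescaling of the output layer fixes $\{0\}\times B$, so $N(\rho^\nu)\ge m\,\delta_0\otimes\nu$. Hence~\eqref{eq:action} gives $F(\nu,\nu)\le\kappa$ for every $\nu$.

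We apply Theorem~\ref{th:fan} in the space of signed measures on $B$ with its weak-$*$ topology. Taking Dirac masses for $\nu'$, we find that
\[
\mathcal C_T:=\big\{\nu\in\Prob(B):\A_T^{\rho^\nu}(0,\omega)\le\kappa\ \text{ for all }\omega\in B\big\}
\]
is nonempty. These sets are compact by Lemma~\ref{lem:cont}, and they decrease as $T$ increases. Their intersection is therefore nonempty. The last assertion follows from Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Convergence to an eigenfunction}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
By~\eqref{eq:G}, $\G=\bigcap_{n\ge1}U_n$, where
\[
U_n:=\{\rho\in\Prob^\circ:\mathcal R(u_t^\rho)<1/n\ \text{ for some }t\ge n\}.
\]
Each $U_n$ is weakly open by Lemma~\ref{lem:cont}, hence also open in total variation. All the sets in (i) and (ii) are thus $G_\delta$ sets, and only their density has to be proved.

(i) Let $\nu_0\in\Prob(B)$ and $\beta\in(0,1)$. We can write
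\[
(1-m)\rho+m\,\delta_0\otimes\big((1-\beta)\nu_0+\beta\nu\big)=(1-m\beta)\rho'+m\beta\,\delta_0\otimes\nu,
\]
where $\rho'\in\Prob^\circ$ does not depend on $\nu$. By Proposition~\ref{prop:minimax}, this measure belongs to $\G$ for some $\nu$. Since $(1-\beta)\nu_0+\beta\nu$ is within $2\beta$ of $\nu_0$ in total variation, density follows.

(ii) By Proposition~\ref{prop:minimax}, every $\rho\in\Prob^\circ$ is within $2m$ in total variation of some $\rho^\nu\in\G$, for every $m$. This gives density in both topologies.

Now let $\rho$ be a probability density. After mixing it with a small multiple of another density, we may assume $P\rho\ne0$. Fix $n$ and $m$, and take $\nu$ such that $\rho^\nu\in U_n$. Densities are weakly dense in $\Prob(Q)$ and $U_n$ is weakly open. Hence $(1-m)\rho+m\rho'\in U_n$ for some density $\rho'$. So the densities belonging to $U_n$ form an open dense set for the $L^1$ distance, and Baire's theorem concludes.

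(iii) Here $e_\infty$ is an eigenvalue smaller than $\lambda_2$, so $e_\infty=\lambda_1$. By~\eqref{eq:gap}, the distance in $V$ from $u_t$ to $\{u^\star,-u^\star\}$ tends to zero. Since $t\mapsto u_t$ is continuous, it converges to one of these two points.
\end{proof}

The next proof combines the escape argument of~\cite{CB,DE} with a comparison of the growth rates of the second moment, as in~\cite{Woj}.

\begin{proof}[Proof of Theorem~\ref{th:all}]
Let $u_\infty$ and $\Lambda_\infty$ be the limits. As $u_t$ is bounded in $V$, it converges weakly in $V$. Hence $\psi_t$ converges pointwise to the smooth function $f(\omega):=\langle(H-\Lambda_\infty)u_\infty,\varphi_\omega\rangle$. Being bounded in $C^2$ and supported in $B$, it converges in $C^1$.

Suppose that $f$ takes a negative value. By Sard's theorem, it has a regular value $-\eta\in(\min f,0)$. Let $O:=\{f<-\eta\}\subset B$. There are $T$ and a neighborhood $O'$ of $\partial O$ such that, for $t\ge T$,
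\[
\psi_t\le-\eta/2\ \text{ on }O,\qquad\nabla\psi_t\cdot\nabla f>0\ \text{ on }O'.
\]
After time $T$, a characteristic therefore satisfies $\dot a\ge\eta/2$ while $\omega\in O$, and $\frac d{dt}f(\omega)$ has the sign of $-a$ while $\omega\in O'$. If $\omega(t)\in O$ for some $t\ge T$, a first-exit argument gives the following.
\begin{itemize}
\item If $a(t)>0$, then $\omega(s)\in O$ and $a(s)\ge\eta(s-t)/2$ for all $s\ge t$.
\item If $a(t)\le0$, then $\omega(s)\in O$ for all $s\in[T,t]$, and $a(T)\le-\eta(t-T)/2$.
\end{itemize}
Since $\chi_T(\{0\}\times B)$ is bounded, we can fix $t$ so large that no characteristic issued from $\{0\}\times B$ is in the second case. By Lemma~\ref{lem:onto}, one of them is in the first case. The open set $\chi_t^{-1}((0,+\infty)\times O)$ thus meets $\Supp(\mu_0)$, and has positive mass. It follows that $A(s)\ge c(s-t)^2$ for $s\ge t$, which contradicts~\eqref{eq:moment}.

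Positive values of $f$ are excluded in the same way, after changing the signs of $a$, $\psi$ and $f$. So $f\equiv0$. Since $D$ is integrable, $(1+t)D(t)\to0$ along a sequence $t\to+\infty$. Then~\eqref{eq:moment} and~\eqref{eq:speed} give $\Lambda_\infty=e_\infty$. Lemma~\ref{lem:PS}, applied along any sequence of times, completes the proof.
\end{proof}

\section{Proof of ground-state selection}\label{sec:sel}

Hypothesis~\ref{hyp:centered} is assumed throughout this section, and constants may depend on $\rho_0$. We first study the flow with a frozen kernel. We then show that it describes the initial phase of training.

\subsection{The limiting kernel flow}

Define $\K:V^*\to V$ by
\[
\langle r',\K r\rangle=(r,r')_\K:=\int_Qa^2\,\nabla\widehat r\cdot\nabla\widehat{r'}\,d\rho_0,\qquad|r|_\K:=(r,r)_\K^{1/2}.
\]
If $|r|_\K=0$, then $\nabla\widehat r=0$ on $B$. As $\widehat r$ vanishes on $\partial B$, Lemma~\ref{lem:dense} gives $r=0$. So $|\cdot|_\K$ is a norm on $V^*$. By dominated convergence, weakly convergent sequences of $V^*$ converge in this norm.

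If $\mathsf L:V^*\to V$ is symmetric and nonnegative, and $\langle v,\mathsf Lv\rangle>0$, we set
\[
\mathsf L_vr:=\mathsf Lr-\frac{\langle v,\mathsf Lr\rangle}{\langle v,\mathsf Lv\rangle}\,\mathsf Lv .
\]
With this notation, Lemma~\ref{lem:apriori} reads $\dot u_t=-(\K^{\mu_t})_{u_t}Hu_t$.

For $v\ne0$, the operator $\K_v$ is symmetric, $\K_vv=0$, and $0\le\langle r,\K_vr\rangle\le|r|_\K^2$. The set
\[
\mathcal B_R:=\{v\in V:\|v\|\ge1,\ \|v\|_V\le R\}
\]
is compact in $L^2$, so $|v|_\K\ge c(R)>0$ on it. Consequently,
\begin{equation}\label{eq:lip}
\|\K_v-\K_{\tilde v}\|_{V^*\to V}\le C(R)\,\|v-\tilde v\|\qquad(v,\tilde v\in\mathcal B_R).
\end{equation}

Consider the equation
\begin{equation}\label{eq:kernel}
\dot v_s=-\K_{v_s}Hv_s .
\end{equation}
Its vector field is smooth on $V\setminus\{0\}$, homogeneous of degree one, bounded by $C\|v\|_V$, and $L^2$-orthogonal to $v$. It therefore generates a group $(\Phi_s)_{s\in\R}$ of $C^1$ diffeomorphisms of $V\setminus\{0\}$. They preserve the $L^2$ norm and commute with dilations.

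\begin{lemma}[Approach to an eigenspace]\label{lem:asym}
Let $v_0\in\Sp$ and $v_s:=\Phi_sv_0$. As $s\to+\infty$, $\langle Hv_s,v_s\rangle$ decreases to an eigenvalue $\lambda$, and $\|(H-\lambda)v_s\|_{V^*}\to0$.
\end{lemma}

\begin{proof}
Set $\Lambda(s):=(v_s,Hv_s)_\K/|v_s|_\K^2$ and $r_s:=(H-\Lambda(s))v_s$. Then
\[
\dot v_s=-\K r_s,\qquad\frac d{ds}\langle Hv_s,v_s\rangle=-2|r_s|_\K^2 .
\]
Hence $v_s$ stays in some $\mathcal B_R$ for $s\ge0$, and $\int_0^\infty|r_s|_\K^2\,ds<+\infty$. The functions $\Lambda(s)$ and $r_s\in V^*$ are bounded and Lipschitz in $s\geq 0$, so $|r_s|_\K\to0$. Every weak cluster point $r$ of $r_s$ satisfies $|r|_\K=0$. Thus $r_s\rightharpoonup0$ in $V^*$.

By Lemma~\ref{lem:PS}, every cluster value of $\Lambda(s)$ is an eigenvalue. The cluster values form an interval and the spectrum is discrete. So $\Lambda(s)$ converges to an eigenvalue $\lambda$. Next,
\[
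\langle Hv_s,v_s\rangle-\Lambda(s)=\langle r_s,v_s\rangle=\langle r_s,v_0\rangle-\int_0^s(r_s,r_{s'})_\K\,ds' .
\]
The first term on the right tends to zero. The second is $O(\sqrt s\,|r_s|_\K)$, which tends to zero along a sequence because $|r_s|^2_\K$ is integrable. By monotonicity, $\langle Hv_s,v_s\rangle\to\lambda$. The strong convergence in Lemma~\ref{lem:PS} gives the last assertion.
\end{proof}

\subsection{Escape from excited states}

By Lemma~\ref{lem:asym}, the basin of the ground state is the open cone
\[
\mathcal O:=\big\{v\in V\setminus\{0\}:\langle H\Phi_sv,\Phi_sv\rangle<\lambda_2\|v\|^2\ \text{ for some }s\ge0\big\}.
\]
To show that its complement is small, we follow the usual scheme for the avoidance of saddle points~\cite{LSJR}: we describe a local trapped set and pull it back by the flow. The local step is an invariant cone estimate, which allows eigenvalues of any multiplicity.

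Fix an eigenvalue $\lambda>\lambda_1$. For $\delta,\varepsilon\in(0,1]$, set
\begin{gather*}
H_\lambda:=H-\lambda,\qquad q(z):=\langle H_\lambda z,z\rangle,\qquad q_\delta(z):=q(z)+\delta\|z\|^2,\\
\mathcal N_\varepsilon:=\{v\in V:1\le\|v\|\le2,\ \|H_\lambda v\|_{V^*}\le\varepsilon\}.
\end{gather*}

\begin{lemma}[Cone condition]\label{lem:cone}
There exist $\delta\in(0,\lambda-\lambda_1)$ and $\varepsilon>0$ such that the closed set
\[
Z_\lambda:=\{v\in\mathcal N_\varepsilon:\Phi_sv\in\mathcal N_\varepsilon\text{ for all }s\ge0\}
\]
satisfies $q_\delta(\tilde v-v)\ge0$ for all $v,\tilde v\in Z_\lambda$.
\end{lemma}

\begin{proof}
Constants may depend on $\lambda$, but not on $\delta$ or $\varepsilon$. By~\eqref{eq:garding}, $\mathcal N_1$ is contained in some $\mathcal B_R$, and
\begin{equation}\label{eq:neg}
q(z)<0\quad\Longrightarrow\quad\|z\|_V\le C\|z\|\ \text{ and }\ |q(z)|\le(\lambda-\lambda_1)\|z\|^2 .
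\end{equation}

\noindent\emph{Step 1: coercivity on negative directions.} We claim that there are $c_0,\varepsilon_0>0$ such that
\begin{equation}\label{eq:coer}
\langle H_\lambda z,\K_vH_\lambda z\rangle\ge c_0|q(z)|\qquad\text{if }v\in\mathcal N_{\varepsilon_0}\text{ and }q(z)<0 .
\end{equation}
Both sides are homogeneous of degree two in $z$, and they do not change when an element of $\ker H_\lambda$ is added to $z$. If the claim fails, we can thus find $v_n\in\mathcal N_{1/n}$ and $z_n\perp\ker H_\lambda$ with $\|z_n\|=1$ and $q(z_n)<0$, such that
\[
|H_\lambda z_n|_\K^2-\frac{(H_\lambda z_n,v_n)_\K^2}{|v_n|_\K^2}\longrightarrow0 .
\]
Along a subsequence, $v_n$ and $z_n$ converge weakly in $V$ and strongly in $L^2$. The limits satisfy $v\in\ker H_\lambda\setminus\{0\}$, $z\perp\ker H_\lambda$ and $\|z\|=1$. In the limit, the Cauchy--Schwarz inequality for $(H_\lambda z,v)_\K$ is an equality. Hence $H_\lambda z=\alpha v$ for some $\alpha\in\R$. Then $\alpha\|v\|^2=\langle H_\lambda v,z\rangle=0$. So $z\in\ker H_\lambda$, a contradiction.

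\smallskip
\noindent\emph{Step 2: expansion in the cone.} Let $\varepsilon\le\varepsilon_0$. Let $v_s,\tilde v_s$ be two solutions of~\eqref{eq:kernel} which remain in $\mathcal N_\varepsilon$ for $s\geq0$, and set $z:=\tilde v-v$. Since $\K_vHv=\K_vH_\lambda v$,
\[
\dot z=-\K_{\tilde v}H_\lambda z+h,\qquad h:=(\K_v-\K_{\tilde v})H_\lambda v .
\]
By~\eqref{eq:lip}, $\|h\|_V\le C\varepsilon\|z\|$.

Consider a time at which $q_\delta(z)<0$, and set $p:=\langle H_\lambda z,\K_{\tilde v}H_\lambda z\rangle^{1/2}$. By~\eqref{eq:coer}, $p^2\ge c_0\delta\|z\|^2$. Using~\eqref{eq:neg} and the Cauchy--Schwarz inequality for $\K_{\tilde v}$, we obtain
\begin{align*}
\frac12\frac d{ds}q_\delta(z)&=-p^2-\delta\langle z,\K_{\tilde v}H_\lambda z\rangle+\langle H_\lambda z+\delta z,h\rangle\\
&\le-p^2+C\delta\|z\|\,p+C\varepsilon\|z\|^2
\le\Big(-\frac{c_0\delta}2+C\delta^2+C\varepsilon\Big)\|z\|^2 .
\end{align*}
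Choose first $\delta<\lambda-\lambda_1$, and then $\varepsilon$, so small that the last bracket is at most $-c_0\delta/4$. By~\eqref{eq:neg},
\[
\frac d{ds}q_\delta(z)\le\frac{c_0\delta}{2(\lambda-\lambda_1)}\,q_\delta(z)\qquad\text{whenever }q_\delta(z)<0 .
\]
If $q_\delta(z)$ were negative at $s=0$, it would tend to $-\infty$. This is impossible, since $z$ is bounded in $V$.
\end{proof}

The next proof shows that the complement of $\mathcal O$ is negligible in a sense close to that of Aronszajn~\cite{Aro}.

\begin{proposition}[Size of the basin]\label{prop:null}
Let $(h_i)_{i\ge1}$ be nonzero vectors such that $\bigcup_i\R h_i$ is dense in $V$. Let $Y$ be a $V$-valued random variable. Assume that, for each $i$, one can write $Y=Y_i+\xi_ih_i$, where the real random variable $\xi_i$ has no atoms and is independent of $Y_i$. Then $Y\in\mathcal O$ almost surely.
\end{proposition}

\begin{proof}
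Call a Borel set \emph{thin} if, for some $i$, it meets every line parallel to $h_i$ in an at most countable set. By Fubini's theorem, $Y$ almost surely avoids any given thin set. It suffices to cover $V\setminus\mathcal O$ by countably many thin sets. Lemma~\ref{lem:asym} and homogeneity give
\[
V\setminus\mathcal O\subset\{0\}\cup\bigcup_{\lambda>\lambda_1}\ \bigcup_{j\in\mathbb Z}\ \bigcup_{n\in\mathbb N}2^j\,\Phi_n^{-1}(Z_\lambda),
\]
where $\lambda$ ranges over the eigenvalues. The set $\{0\}$ is thin, and dilations preserve thinness.

Fix $\lambda$ and $n$, and let $\delta$ be given by Lemma~\ref{lem:cone}. Set
\[
E:=\Phi_n^{-1}(Z_\lambda),\qquad E_i:=\{y\in E:q_\delta(D\Phi_n(y)h_i)<0\}.
\]
The set $\{q_\delta<0\}$ is open, invariant under multiplication by nonzero scalars, and contains $u^\star$. Since $D\Phi_n(y)$ is invertible, it follows that $E=\bigcup_iE_i$.

If $y\in E_i$, then $q_\delta(\Phi_n(y+\xi h_i)-\Phi_n(y))<0$ for all small $\xi\ne0$. By Lemma~\ref{lem:cone}, $y+\xi h_i\notin E$ for these $\xi$. So the intersection of $E_i$ with a line parallel to $h_i$ consists of isolated points, and $E_i$ is thin.
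\end{proof}

\subsection{Convergence to the ground state}

We now compare the constrained gradient curve with the kernel flow. This is the scaling argument of lazy training~\cite{COB}, with the large scale supplied by the normalization.

\begin{proposition}[Initial phase of training]\label{prop:lazy}
Let $\rho_n\in\Prob^\circ$ converge weakly to $\rho_0$. Assume that $P\rho_n/\|P\rho_n\|$ converges in $V$ to some $v_0\in\mathcal O$. Then $e^{\rho_n}(t)\to\lambda_1$ for every $t>0$.
\end{proposition}

\begin{proof}
Let $\varepsilon_n:=\|P\rho_n\|$. It tends to $\|P\rho_0\|=0$, so we may assume $\varepsilon_n\le1$. Let $\mu^n$ be the curve generated by $\rho_n$. The initial energies are bounded in $n$, and constants may depend on this bound. Fix $S>0$. For $s\in[0,S]$, set
\[
v^n_s:=P\mu^n_{\varepsilon_n^2s},\qquad\mathsf L^{n,s}:=\varepsilon_n^2\,\K^{\mu^n_{\varepsilon_n^2s}},\qquad\text{so that}\qquad\dot v^n_s=-(\mathsf L^{n,s})_{v^n_s}Hv_s^n .
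\]
Let $\rho_{n,s}$ be the image of $\mu^n_{\varepsilon_n^2s}$ under the $1$-Lipschitz map $(a,\omega)\mapsto(\varepsilon_na,\omega)$. Then $\rho_{n,0}=\rho_n$, and~\eqref{eq:moment} gives
\[
\gamma_n:=\sup_{s\le S}W_2(\rho_{n,s},\rho_0)\le W_2(\rho_n,\rho_0)+C\varepsilon_n\sqrt S\longrightarrow0 .
\]

For $r,r'$ in the unit ball of $V^*$, let $g:=\nabla\widehat r\cdot\nabla\widehat{r'}$. Then $\|g\|_{C^1}\le C$ and
\[
\langle r',\mathsf L^{n,s}r\rangle=\int\big(\varepsilon_n^2\,\widehat r\,\widehat{r'}+a^2g\big)\,d\rho_{n,s}.
\]
For $\theta=(a,\omega)\in\Theta$ and $\theta'=(a',\omega')\in Q$, we have
\[
|a^2g(\omega)-a'^2g(\omega')|\le C\big(\operatorname{dist}(\theta,\theta')+\operatorname{dist}(\theta,\theta')^2\big).
\]
Integrating against an optimal plan between $\rho_{n,s}$ and $\rho_0$ yields
\[
\sup_{s\le S}\|\mathsf L^{n,s}-\K\|_{V^*\to V}\le C(\varepsilon_n^2+\gamma_n+\gamma_n^2)\longrightarrow0 .
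\]

The functions $v^n_s$ and $v_s:=\Phi_sv_0$ all lie in a fixed set $\mathcal B_R$, because their energies decrease. On this set $|v|_\K$ is bounded below. Hence $(\mathsf L^{n,s})_vHv\to\K_vHv$ in $V$, uniformly in $v\in\mathcal B_R$ and $s\le S$. The limit field is Lipschitz on $\mathcal B_R$ by~\eqref{eq:lip}. Gronwall's lemma gives $v_S^n\to v_S$ in $V$.

Since $\varepsilon_n^2S\le t$ for large $n$, the monotonicity of the energy yields
\[
\limsup_{n\to\infty}e^{\rho_n}(t)\le\langle Hv_S,v_S\rangle .
\]
As $v_0\in\mathcal O$, the right-hand side tends to $\lambda_1$ when $S\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:selection}]
(i) The set $\mathcal U:=\{\rho\in\Prob(Q):P\rho\in\mathcal O\}$ is open. Let us show that it is dense. Every finite linear combination of features is a multiple of some $P\rho$. By Lemma~\ref{lem:dense}, we can thus choose $\rho^{(i)}\in\Prob^\circ$ such that the lines spanned by $h_i:=P\rho^{(i)}$ have a dense union. Given $\rho\in\Prob(Q)$ and $\varepsilon>0$, let the $\xi_i$ be independent and uniform on $[0,2^{-i}\varepsilon]$. By Proposition~\ref{prop:null}, $P\rho+\sum_i\xi_ih_i\in\mathcal O$ almost surely. Since $\mathcal O$ is a cone,
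\[
\frac{\rho+\sum_i\xi_i\rho^{(i)}}{1+\sum_i\xi_i}\in\mathcal U\qquad\text{almost surely.}
\]
This measure is within $2\varepsilon$ of $\rho$ in total variation.

For $\beta\in(0,1)$, write $\rho[\beta]:=(1-\beta)\rho_0+\beta\rho$. The set $\G_\beta:=\{\rho:\rho[\beta]\in\G\}$ is a $G_\delta$ set. It is also dense. Indeed, for $\rho\in\Prob^\circ$ and $m\in(0,1)$,
\[
\big((1-m)\rho+m\,\delta_0\otimes\nu\big)[\beta]=(1-m\beta)\rho'+m\beta\,\delta_0\otimes\nu,
\]
where $\rho'\in\Prob^\circ$ does not depend on $\nu$, and Proposition~\ref{prop:minimax} applies.

By Baire's theorem, a generic $\rho$ belongs to $\mathcal U$ and to $\G_\beta$ for every rational $\beta\in(0,1)$. Fix such a $\rho$. Then $\{\beta\in(0,1):\rho[\beta]\in\G\}$ is a $G_\delta$ set containing these rationals. Moreover, $P(\rho[\beta])=\beta P\rho$, and $\rho[\beta]\to\rho_0$ as $\beta\to0$. By Proposition~\ref{prop:lazy}, there is $\beta_0>0$ such that $e^{\rho[\beta]}(1)<\lambda_2$ for all $\beta<\beta_0$. Theorem~\ref{th:generic}(iii) concludes.

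(ii) The empirical measures $\rho_n$ converge weakly to $\rho_0$ almost surely. The $V$-valued variables $a_i\varphi_{\omega_i}$ are independent, identically distributed, bounded and centered. By the central limit theorem in a separable Hilbert space, $\sqrt n\,P\rho_n$ converges in law to a centered Gaussian variable $Y$. Its covariance $\Gamma:V^*\to V$ satisfies
\[
\langle r,\Gamma r\rangle=\int_Qa^2\,\widehat r^{\,2}\,d\rho_0>0\qquad(r\ne0),
\]
by Lemma~\ref{lem:dense}. Hence $\Gamma$ has dense range. Choose $r_i\ne0$ such that the vectors $h_i:=\Gamma r_i$ are dense in $V$. The Gaussian variable $\xi_i:=\langle r_i,Y\rangle/\langle r_i,\Gamma r_i\rangle$ is nondegenerate. It is uncorrelated with $Y-\xi_ih_i$, hence independent of it. By Proposition~\ref{prop:null}, $Y\in\mathcal O$ almost surely.

The pair $(\rho_n,\sqrt n\,P\rho_n)$ converges in law to $(\rho_0,Y)$. By Skorokhod's representation theorem, we may assume that it converges almost surely, without changing the law of any $\rho_n$. Then, almost surely, $\rho_n\in\Prob^\circ$ for large $n$, and $P\rho_n/\|P\rho_n\|\to Y/\|Y\|\in\mathcal O$ in $V$. Proposition~\ref{prop:lazy} gives $e^{\rho_n}(t_0)\to\lambda_1$. The statement follows from~\eqref{eq:gap} and the monotonicity of $e^{\rho_n}$.
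\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

For every bounded potential and a generic initial measure, the constrained Wasserstein flow of~\cite{DE} computes an eigenvalue, with no assumption on its long-time behavior. The represented function converges in $H^1$ to the ground state once its Rayleigh quotient is below $\lambda_2$. This level is generically crossed when the initial measure is obtained by normalizing a nearly centered distribution.

Three questions are not settled here. First, we do not know whether $e_\infty$ is an eigenvalue for \emph{every} measure satisfying Hypothesis~\ref{hyp:support}. The minimax argument is not constructive, and genericity in the sense of Baire does not decide the case of a prescribed density.

Second, Proposition~\ref{prop:sharp} rules out ground-state selection for all data, but selection may still hold generically in the whole of $\Prob(Q)$. By Theorem~\ref{th:generic}, this is equivalent to the density of the open set $\{\rho\in\Prob^\circ:e^\rho_\infty<\lambda_2\}$. When $e_\infty$ is an excited level, Theorem~\ref{th:generic} only gives the convergence of $u_t$ along a sequence of times.

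Third, our results are qualitative. Rates in time or in width, and the effects of time discretization and Monte Carlo sampling, remain to be studied.

\end{document}
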